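\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dv}{\operatorname{div}}
\title{Unbounded growth and critical stability for the incompressible Navier--Stokes equations with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations in an infinite slab, with Navier slip coefficients of arbitrary sign. Ding, Li and Xin found a critical viscosity $\mu_c$ below which the rest state is unstable and above which it is asymptotically stable. We show that the instability does not saturate: for $\mu<\mu_c$, almost every finite-energy solution grows without bound, at the exact exponential rate of the linearized problem. If neither wall dissipates energy, every nonzero solution with one-signed vorticity has unbounded energy. We also settle the case $\mu=\mu_c$. All finite-energy solutions then tend to zero, so global asymptotic stability holds if and only if $\mu\ge\mu_c$. For integrable data of any size we prove the optimal critical decay rate $t^{-1/4}$ and convergence to a shear profile modulated by a Burgers diffusion wave.
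\end{abstract}

{\bf Keywords:} Navier--Stokes equations, Navier boundary conditions, critical viscosity, nonlinear instability, diffusion wave.

{\em AMS Subject Classification:} 35Q30, 35B40, 76E30.

\section{Formulation of the problem}

Let $\Omega=\R\times(0,1)$, $\mu>0$ and $k_0,k_1\in\R$. We study the velocity $\bu=(u_1,u_2)$ of a fluid governed by
\begin{equation}\label{NS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\mu\Delta\bu=0,\qquad \dv\bu=0\qquad\text{in }\Omega,
\end{equation}
with the Navier boundary conditions
\begin{equation}\label{BC}
u_2|_{y=0,1}=0,\qquad (\mu\partial_yu_1-k_1u_1)|_{y=1}=0,\qquad(\mu\partial_yu_1+k_0u_1)|_{y=0}=0.
\end{equation}
Writing $\|\cdot\|$ for the $L^2$ norm, we have the energy law
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\bu\|^2=-\cD,\qquad \cD:=\mu\|\nabla\bu\|^2-\sum_{i=0}^1k_i\int_\R u_1(x,i)^2dx.
\end{equation}
Thus a wall with $k_i>0$ supplies energy to the fluid.

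Ding, Li and Xin \cite{DLX} showed that the stability of $\bu=0$ is decided by the number
\begin{equation}\label{muc}
\mu_c=\sup_{0\ne\phi\in Y}\frac{k_0\phi'(0)^2+k_1\phi'(1)^2}{\int_0^1(\phi'')^2},\qquad Y=H^2(0,1)\cap H_0^1(0,1).
\end{equation}
It equals $0$ if $\max(k_0,k_1)\le0$, and $\frac16\big(k_0+k_1+\sqrt{k_0^2+k_1^2-k_0k_1}\big)$ otherwise; see also Nguyen \cite{N1}. For $\mu<\mu_c$ they proved that some arbitrarily small perturbations reach a fixed small size. For $\mu>\mu_c$ they proved global asymptotic stability, with exponential decay in $H^1$, and in $H^2$ for small data. For $\mu=\mu_c$ their nonlinear result is the bound $\|\bu(t)\|\le\|\bu_0\|$.

Later, Li and Ding \cite{LD} gave a detailed proof of global well-posedness, and Li, Pan and Zhang \cite{LPZ} studied stability and instability in bounded three-dimensional domains. Nguyen \cite{N2} proved nonlinear instability in a periodic slab by a different method, again up to an escape time. In an annulus, Hou, Li and Wang \cite{HLW} obtained a critical viscosity, an alternative for the dynamics at that viscosity, and a bifurcation of steady states. There the spectrum is discrete, whereas in the slab continuous spectrum reaches the origin when $\mu=\mu_c$. To our knowledge, two questions have remained open in the slab: what happens after the escape time when $\mu<\mu_c$, and whether solutions decay when $\mu=\mu_c$. These are the subject of this paper.

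We use the spaces
\[H=\{\bu\in L^2(\Omega):\dv\bu=0,\ u_2|_{y=0,1}=0\},\qquad V=H\cap H^1(\Omega).\]
Each $\bu_0\in H$ generates a unique global solution, which is smooth for $t>0$ (Proposition \ref{reg}). For $\bu\in H$ the flux $\int_0^1u_1dy$ is constant and square integrable in $x$, hence zero. So $\bu=\nabla^\perp\Psi:=(\Psi_y,-\Psi_x)$ with $\Psi\in H_0^1(\Omega)$. The vorticity is $\omega=\Delta\Psi$. A hat denotes the unitary Fourier transform in $x$. Unless stated otherwise, $c,C>0$ depend only on $\mu,k_0,k_1$.

The normal modes of frequency $\xi$ are described by the following bilinear forms on $Y$:
\begin{align*}
J_\xi(\phi,\varphi)&=\int_0^1(\phi'\varphi'+\xi^2\phi\varphi),\\
E_\xi(\phi,\varphi)&=\mu\int_0^1(\phi''\varphi''+2\xi^2\phi'\varphi'+\xi^4\phi\varphi)-\sum_{i=0}^1k_i\phi'(i)\varphi'(i).
\end{align*}
We write $J_\xi(\phi)$, $E_\xi(\phi)$ for the quadratic forms. The largest linear growth rate is
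\begin{equation}\label{Lambda}
\Lambda=\max_{\xi\in\R}\lambda(\xi),\qquad\lambda(\xi)=-\min_{0\neq\phi\in Y}\frac{E_\xi(\phi)}{J_\xi(\phi)}.
\end{equation}
It has the same sign as $\mu_c-\mu$. Our first result says that $\Lambda$ is also the exact rate for the nonlinear problem.

\begin{thm}[Exact nonlinear rate]\label{T1}
Let $\mu>0$ and $k_0,k_1\in\R$, and let $\varepsilon(t)>0$ be any function tending to $0$ as $t\to\infty$. There is a field $\bg\in H\cap\bigcap_kH^k$ satisfying \eqref{BC} with the following properties.

(i) For every $\bu_0\in H$ and almost every $s\in\R$, the solution with datum $\bu_0+s\bg$ satisfies
\begin{equation}\label{rate}
\varepsilon(t)e^{\Lambda t}\le\|\bu(t)\|\le\|\bu(0)\|e^{\Lambda t}\qquad\text{for all large }t.
\end{equation}

(ii) There is $t_*$ such that, for every $\delta\in(0,1]$, the solution with datum $\delta\bg$ satisfies $\|\bu(t)\|\ge\delta\varepsilon(t)e^{\Lambda t}$ for all $t\ge t_*$.
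\end{thm}

Taking $\varepsilon(t)=(1+t)^{-1}$ gives $t^{-1}\log\|\bu(t)\|\to\Lambda$ for almost every datum in $H\cap H^k$, in the sense of prevalence \cite{HSY}, for every $k$. In particular, throughout the range $\mu<\mu_c$, the energy of almost every solution tends to infinity. The field $\bg$ decays slowly in $x$. The next theorem shows that unbounded growth also occurs for localized data, for example those with compactly supported vorticity.

\begin{thm}[Instability of one-signed vorticity]\label{T2}
Let $k_0,k_1\ge0$ and $0<\mu<\mu_c$. There is $c_0=c_0(\mu,k_0,k_1)>0$ such that, for every nonzero $\bu_0\in V$ whose vorticity does not change sign,
\[\liminf_{T\to\infty}\frac1{T^2}\int_0^T\|\bu(t)\|^2dt\ge c_0.\]
\end{thm}

The stability theorem of \cite{DLX} extends to the critical viscosity and needs no smallness.

\begin{thm}[Nonlinear asymptotic stability]\label{T3}
The rest state is globally asymptotically stable in $H$ if and only if $\mu\ge\mu_c$. More precisely, let $\bu_0\in H$.

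(i) If $\mu>\mu_c$, then $\|\bu(t)\|_{H^2}\le C(\|\bu_0\|)\|\bu_0\|e^{\Lambda t}$ for $t\ge1$.

(ii) If $\mu=\mu_c$, then $\|\bu(t)\|_{H^2}\to0$ as $t\to\infty$.
\end{thm}

By Theorem \ref{T1}, the rate in (i) is optimal, and no rate in (ii) is valid for all smooth finite-energy data. For integrable data we can identify the asymptotic profile. When $\mu_c>0$, the supremum \eqref{muc} is attained at a cubic polynomial $\psi$, unique up to a factor. We normalize it by $\int_0^1(\psi')^2=1$ and set
\[\gamma=\frac34\int_0^1(\psi')^3dy,\qquad\Theta(s)=\int_0^se^{-\gamma s'/2\mu}ds',\qquad\Gamma_t(x)=\frac{e^{-x^2/8\mu t}}{\sqrt{8\pi\mu t}}.\]
The self-similar solution of mass $M$ of the Burgers equation $A_t+\gamma(A^2)_x=2\mu A_{xx}$ is
\begin{equation}\label{wave}
\bar A_M(x,t)=\frac{\Theta(M)\Gamma_t(x)}{1-\frac\gamma{2\mu}\Theta(M)\int_{-\infty}^x\Gamma_t}.
\end{equation}

\begin{thm}[Profile at the critical viscosity]\label{T4}
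Let $\mu=\mu_c>0$ and let $\bu_0\in H\cap L^1$ be of arbitrary size. Then
\[M:=\int_\Omega u_1(\cdot,0)\psi'+\int_0^\infty\Big(\int_\Omega u_1u_2\psi''\Big)dt\]
is well defined, the last term is at most $C\|\bu_0\|^2$ in absolute value, and
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\big\|\bu(t)-\big(\bar A_M(x,t)\psi'(y),0\big)\big\|_{L^p(\Omega)}=0,\qquad2\le p\le\infty.
\end{equation}
In particular, $\|\bu(t)\|=O(t^{-1/4})$ and $\|\bu(t)\|_{L^\infty}=O(t^{-1/2})$.
\end{thm}

Both rates are attained when $M\ne0$. This is the case for $\bu_0=\delta\nabla^\perp(\alpha(x)\psi(y))$ with $\alpha\in C_c^\infty$, $\int\alpha\neq0$ and small $\delta>0$.

\begin{rem}
We do not prove that exponentially localized data can grow exponentially. For such data we obtain only Theorem \ref{T2}, which does not cover $k_0k_1<0$.
\end{rem}

Several classical ideas enter the proofs. Using spread-out data to rule out decay rates goes back to Schonbek \cite{S}. The logarithmic test function in Theorem \ref{T2} is in the spirit of Moser \cite{M} and Donsker and Varadhan \cite{DV}. Decay through an $L^1$ bound and an interpolation inequality is standard for convection-diffusion equations \cite{EZ}. Amick, Bona and Schonbek \cite{ABS} used the Cole--Hopf transformation for large solutions of dispersive perturbations of the Burgers equation. The main new step at $\mu=\mu_c$ is Proposition \ref{red}. It reduces the Navier--Stokes system to a scalar equation whose error terms are all controlled by the dissipation $\cD$.

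Section 2 collects the facts on the linear problem. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4. The Appendix contains the regularity estimates.

\section{The critical viscosity}

By \cite[Section 3.1]{DLX}, the minimum in \eqref{Lambda} is attained. Every minimizer $\phi$ is smooth and satisfies
\begin{equation}\label{odebc}
\mu\phi''(1)=k_1\phi'(1),\qquad\mu\phi''(0)=-k_0\phi'(0).
\end{equation}

\begin{prop}\label{sign}
The maximum in \eqref{Lambda} is attained, and $\Lambda$ has the sign of $\mu_c-\mu$. For every solution, $e^{-\Lambda t}\|\bu(t)\|$ is nonincreasing.
\end{prop}
\begin{proof}
For $\xi,\xi'$ in a bounded set,
\begin{equation}\label{lip}
|(E_\xi-E_{\xi'})(\phi,\varphi)|+|(J_\xi-J_{\xi'})(\phi,\varphi)|\le C|\xi-\xi'|\,\|\phi'\|\,\|\varphi'\|,
\end{equation}
so $\lambda$ is continuous. The identity $E_\xi=E_0+\mu\xi^2(J_0+J_\xi)$ gives $\lambda(\xi)\le C-\mu\xi^2$. Hence the maximum exists.

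If $\mu<\mu_c$, then $\lambda(0)>0$, and if $\mu=\mu_c$, then $\lambda(0)=0$. If $\mu\ge\mu_c$, the inequalities $\|\phi''\|\ge\pi\|\phi'\|\ge\pi^2\|\phi\|$ yield
\[E_\xi\ge(\mu-\mu_c)(\pi^2+\xi^2)J_0\ge\pi^2(\mu-\mu_c)J_\xi.\]
This determines the sign of $\Lambda$. Finally, Plancherel's theorem gives $\cD\ge-\Lambda\|\bu\|^2$, and we apply \eqref{energy}.
\end{proof}

\begin{prop}\label{cubic}
Let $\mu=\mu_c>0$. The nonnegative form $E_0$ has a one-dimensional kernel, spanned by a cubic $\psi$ satisfying \eqref{odebc}. Moreover,
\begin{equation}\label{coer}
E_0(\phi)\ge c\|\phi\|_{H^2}^2\qquad\text{if }\phi\in Y\text{ and }\int_0^1\phi'\psi'=0.
\end{equation}
If $k_0,k_1\ge0$, then $\psi$ or $-\psi$ is concave.
\end{prop}
\begin{proof}
The kernel is nontrivial by \cite[Section 2]{DLX}. Its elements satisfy $\phi^{(4)}=0$ and \eqref{odebc}, so $\phi=y(y-1)(\alpha_1y+\alpha_0)$. The condition at $y=0$ reads $2\mu(\alpha_0-\alpha_1)=k_0\alpha_0$, which determines $\alpha_1$ from $\alpha_0$.

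If \eqref{coer} failed, there would be $\phi_n\in Y$ with $\int\phi_n'\psi'=0$, $\|\phi_n''\|=1$ and $E_0(\phi_n)\to0$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. Its limit satisfies $\sum k_i\phi'(i)^2=\mu$ and $E_0(\phi)\le0$. It is therefore a nonzero multiple of $\psi$ with $\int\phi'\psi'=0$, which is impossible.

For the last claim, define $\tilde\psi\in Y$ by $-\tilde\psi''=|\psi''|$. Since $\psi'(1)=\int y\psi''$ and $\psi'(0)=-\int(1-y)\psi''$, we have $|\tilde\psi'(i)|\ge|\psi'(i)|$. Thus $\tilde\psi$ also maximizes \eqref{muc}, and $\tilde\psi=\pm\psi$.
\end{proof}

\begin{rem}
Write $\psi'=\beta_1(2y-1)+\beta_2(6y^2-6y+1)$. Then $\gamma=\frac3{10}\beta_2(\beta_1^2+\beta_2^2/7)$. By \eqref{odebc}, the wave \eqref{wave} is therefore Gaussian for all $M$ exactly when $k_0=k_1$.
\end{rem}

We shall use the projection of \eqref{NS} onto a fixed smooth profile $\varphi\in Y$. Testing with $\nabla^\perp(\chi(x)\varphi(y))=(\chi\varphi',-\chi'\varphi)$ for arbitrary $\chi\in C_c^\infty(\R)$ gives
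\begin{equation}\label{proj}
\partial_tJ_\xi(\hat\Psi,\varphi)+E_\xi(\hat\Psi,\varphi)=\widehat{N_\varphi},
\end{equation}
where
\begin{equation}\label{N}
N_\varphi=\int_0^1u_1u_2\varphi''dy-\partial_x\int_0^1(u_1^2-u_2^2)\varphi'dy-\partial_x^2\int_0^1u_1u_2\varphi\,dy.
\end{equation}

\section{The nonlinear instability}

\subsection{Proof of Theorem \ref{T1}}

Choose $\xi_*\ge0$ with $\lambda(\xi_*)=\Lambda$, and a corresponding minimizer $\psi_*$ with $J_{\xi_*}(\psi_*)=1$. For $0<\rho\le1$ let $I_\rho=(\xi_*,\xi_*+\rho)$, and define a seminorm on $H$ by
\[[\bu]_\rho=\|J_\xi(\hat\Psi(\xi,\cdot),\psi_*)\|_{L^2(I_\rho)}\le C\|\bu\|.\]
On a sufficiently narrow band of frequencies the nonlinearity is negligible, however large the solution is.

\begin{prop}\label{low}
Every solution satisfies, for $t\ge0$ and $0<\rho\le1$,
\[Ce^{-\Lambda t}\|\bu(t)\|\ge[\bu(0)]_\rho-C\rho^{1/2}te^{|\Lambda|t}\big(\|\bu(0)\|+\|\bu(0)\|^2\big).\]
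\end{prop}
\begin{proof}
Let $n(\xi,t)=J_\xi(\hat\Psi,\psi_*)$. The form $E_{\xi_*}+\Lambda J_{\xi_*}$ annihilates $\psi_*$. Also $|\widehat{N_{\psi_*}}|\le C\|\bu\|^2$ on $I_1$, because each integral in \eqref{N} has $L^1(\R)$ norm at most $C\|\bu\|^2$. Hence \eqref{lip} and \eqref{proj} give
\[\|\partial_tn-\Lambda n\|_{L^2(I_\rho)}\le C\rho\|\bu\|+C\rho^{1/2}\|\bu\|^2.\]
Multiply by $e^{-\Lambda t}$, integrate in time, and use $\|\bu(t)\|\le e^{\Lambda t}\|\bu(0)\|$.
\end{proof}

{\it Step 1. Construction of $\bg$.} Choose $0<t_0<t_1<\cdots\to\infty$ so that $\varepsilon(t)\le8^{-j}$ for $t\ge t_{j-1}$. Then choose $1\ge\rho_1>\rho_2>\cdots\to0$ so that $\rho_j^{1/2}t_je^{|\Lambda|t_j}\le8^{-j}$. Let $\hat\alpha$ be the even function which equals $2^{-j}(\rho_j-\rho_{j+1})^{-1/2}$ on $(\xi_*+\rho_{j+1},\xi_*+\rho_j)$ for $j\geq 1$, and vanishes elsewhere on $[0,\infty)$. It is square integrable and compactly supported.

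The real field $\bg=\nabla^\perp(\alpha(x)\psi_*(y))$ belongs to every $H^k$, and it satisfies \eqref{BC} by \eqref{odebc}. Since $J_\xi(\psi_*)\ge1$ on $I_1$, we have $[\bg]_{\rho_j}\ge2^{-j}$. By Propositions \ref{sign} and \ref{low}, every solution satisfies
\begin{equation}\label{lowj}
Ce^{-\Lambda t}\|\bu(t)\|\ge[\bu(0)]_{\rho_j}-C8^{-j}\big(\|\bu(0)\|+\|\bu(0)\|^2\big),\qquad t_{j-1}\le t\le t_j.
\end{equation}

{\it Step 2. Conclusion.} Fix $\bu_0\in H$. The set $\{s:[\bu_0+s\bg]_{\rho_j}\le4^{-j}\}$ has diameter at most $2^{1-j}$. By the Borel--Cantelli lemma, almost every $s$ lies in only finitely many of these sets. For such $s$ and large $j$, \eqref{lowj} gives
\[e^{-\Lambda t}\|\bu(t)\|\ge c4^{-j}\ge8^{-j}\ge\varepsilon(t)\qquad\text{on }[t_{j-1},t_j].\]
The upper bound in \eqref{rate} is Proposition \ref{sign}. This proves (i). For $\bu(0)=\delta\bg$, the right side of \eqref{lowj} is at least $\delta(2^{-j}-C'8^{-j})$ with $C'$ independent of $\delta$ and $j$. This proves (ii).\hfill$\square$

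\subsection{Proof of Theorem \ref{T2}}

After reflections in $x$ and $y$ we may assume that $\omega(\cdot,0)\ge0$ and $k_1>0$. The Poisson kernels of the two walls are
\[P_1(x,y)=\frac{\sin\pi y}{2(\cosh\pi x+\cos\pi y)},\qquad P_0(x,y)=P_1(x,1-y).\]
They satisfy $\int P_1dx=y$ and $\int P_0dx=1-y$. Put $\cP_if(x)=\int_\Omega P_i(x-x',y)f(x',y)dx'dy$. By Green's formula, $\cP_i\omega$ is the outward normal derivative of $\Psi$ on $\{y=i\}$. Therefore
\begin{equation}\label{vort}
\mathcal L\omega:=\partial_t\omega+\bu\cdot\nabla\omega-\mu\Delta\omega=0,\qquad\mu\,\omega|_{y=i}=k_i\cP_i\omega.
\end{equation}

\begin{prop}\label{pos}
We have $\omega\ge0$ for all times. There are $\tau>0$ and $C_1>0$, depending on $\bu_0$, such that $\omega>0$ in $\Omega$ for $t\ge\tau$, and
\begin{equation}\label{loglow}
\log\omega(x,y,\tau)\ge-\pi|x|-C_1/y.
\end{equation}
\end{prop}
\begin{proof}
{\it Step 1.} Suppose first that $\bu_0\in H^3$ satisfies \eqref{BC}, and fix $T$. By Proposition \ref{reg}, $\bu$ is bounded on $\bar\Omega\times[0,T]$, while $\omega$ is continuous there and tends to zero uniformly as $|x|\to\infty$.

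Choose a smooth $\zeta(y)>0$ with $\zeta(0)=\zeta(1)=1$ and $\max(k_0,k_1)\int_0^1\zeta<\mu$. For large $L$ and any $\epsilon>0$, the function $\tilde\omega=\omega+\epsilon e^{Lt}\zeta$ satisfies $\mathcal L\tilde\omega>0$. It is positive at $t=0$ and for large $|x|$. Suppose that it has a zero, and consider the first time at which this happens. The zero cannot be interior, since $\mathcal L\tilde\omega>0$. On the walls,
\[\mu\omega=k_i\cP_i\omega\ge-k_i\epsilon e^{Lt}\int_0^1\zeta>-\mu\epsilon e^{Lt},\]
so it cannot lie there either. Letting $\epsilon\to0$ gives $\omega\ge0$.

{\it Step 2.} In general, approximate $\omega(\cdot,0)$ in $L^2$ by $0\le f\in C_c^\infty(\Omega)$. Let $0\le\zeta_n\le1$ be smooth on $[0,1]$ and supported in $[0,1/n]$, with $\zeta_n(0)=1$. The operator
\[T_nf=\mu^{-1}\big(k_0\zeta_n(y)\cP_0f+k_1\zeta_n(1-y)\cP_1f\big)\]
preserves positivity, commutes with $\partial_x$, and has norm $O(n^{-1/2})$ on $L^2(\Omega)$. Hence $(I-T_n)^{-1}f$ is nonnegative, lies in every $H^k$, satisfies the boundary condition in \eqref{vort}, and tends to $f$ in $L^2$. Step 1 and continuous dependence give $\omega\ge0$.

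{\it Step 3.} Choose $\tau\le1$ so that $\bu(t)\ne0$ on $[0,\tau]$. Since
\[P_1(x-x',y)\ge\tfrac14e^{-\pi|x'|}\sin\pi y\,\sech\pi x,\]
there is $c_1>0$ with $\omega(x,1,t)\ge c_1\sech\pi x$ for $\tau/2\le t\le\tau$. Let $U$ bound $|\bu|$ on this time interval, and put
\[S=c_1e^{-\sigma}\sech\pi x,\qquad\sigma=\frac L{(t-\tau/2)y}\ge L.\]
For large $L$,
\[\mathcal LS\le Sy^{-2}\big(\sigma^2/L+(U+2\mu)\sigma+\pi U+\mu\pi^2-\mu\sigma^2\big)\le0.\]
Also $S$ vanishes at $t=\tau/2$ and at $y=0$, and $S\le\omega$ at $y=1$. Thus $\omega\ge S$, which gives \eqref{loglow}. Positivity for $t\ge\tau$ follows from the strong maximum principle.
\end{proof}

We now use the cubic $\psi$ associated with the viscosity $\mu_c$, chosen concave. The affine function $\ell=-\psi''$ is positive on $(0,1)$, and
\begin{equation}\label{ell}
0\le\psi\le C\ell,\qquad\cP_i\ell=|\psi'(i)|>0,\qquad\mu_c\ell(i)=k_i|\psi'(i)|.
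\end{equation}
Set $\theta=\omega/\ell$ and $v=\log(\theta+\epsilon)$ for $\epsilon>0$. These functions are smooth with bounded derivatives on compact time intervals in $(0,\infty)$. This remains true if $k_0=0$, because then both $\omega$ and $\ell$ vanish at $y=0$. Equation \eqref{vort} becomes
\begin{equation}\label{veq}
\ell v_t=\mu\ell^{-1}\dv(\ell^2\nabla v)+\mu\ell|\nabla v|^2-\ell\bu\cdot\nabla v-\frac\theta{\theta+\epsilon}\ell'u_2.
\end{equation}
Let $\chi(x)=\sech\kappa(x-x_0)$ and $\Xi=\chi\ell\psi$, where $x_0\in\R$ and $\kappa>0$ is small. We shall multiply \eqref{veq} by $\chi\psi$.

{\it Step 1. The diffusion term.} Integration by parts gives
\begin{equation}\label{diff}
\int_\Omega\frac{\chi\psi}\ell\dv(\ell^2\nabla v)=-\int_\Omega\chi'\ell\psi v_x-\int_\Omega\chi\ell^2v+\sum_{i:\,k_i>0}\ell(i)|\psi'(i)|\int_\R\chi v(\cdot,i).
\end{equation}
Let $\bar\theta_i=\cP_i(\ell\theta)/|\psi'(i)|$, which is an average of $\theta$ and is positive for $t\ge\tau$. If $k_i>0$, then \eqref{vort} and \eqref{ell} give $\theta(\cdot,i)=\varrho\bar\theta_i$, where $\varrho=\mu_c/\mu>1$. By Jensen's inequality,
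\[v(\cdot,i)\ge\log\frac{\varrho\bar\theta_i+\epsilon}{\bar\theta_i+\epsilon}+\frac{\cP_i(\ell v)}{|\psi'(i)|}.\]
So the sum in \eqref{diff} is at least $\Sigma_\epsilon+\int_\Omega\ell v\mathcal H$. Here $\mathcal H$ is the bounded harmonic function with boundary values $\chi\ell$, and
\[\Sigma_\epsilon=\sum_i\ell(i)|\psi'(i)|\int_\R\chi\log\frac{\varrho\bar\theta_i+\epsilon}{\bar\theta_i+\epsilon}\ \nearrow\ c\int_\R\chi\qquad(\epsilon\searrow0),\]
with $c>0$ independent of $\kappa$.

We have $\mathcal H-\chi\ell=Z_x$, where $-\Delta Z=\chi'\ell$ and $Z\in H_0^1(\Omega)$. For small $\kappa$,
\[-\Delta(\chi\psi)=\chi\ell-\chi''\psi\ge\chi\ell/2,\]
so $|Z|\le2\kappa\chi\psi$ by comparison. After one more integration by parts, \eqref{diff} is therefore at least $\Sigma_\epsilon-3\kappa\int_\Omega\Xi|v_x|$.

{\it Step 2. A local inequality.} Using the term $\mu\ell|\nabla v|^2$ to absorb those linear in $\nabla v$, we obtain
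\[\frac d{dt}\int_\Omega\Xi v\ge\mu\Sigma_\epsilon-C\int_\Omega\chi(\kappa^2+|\bu|+|\bu|^2),\]
with $C$ independent of $\kappa$. We use $|\bu|\le\kappa^2+\kappa^{-2}|\bu|^2$ and fix $\kappa$ small, depending only on $\mu,k_0,k_1$.

Since $\Xi\le C\chi y$, \eqref{loglow} gives $\int\Xi v(\tau)\ge-C|x_0|-C_2$, where $C_2$ depends on $\bu_0$ but not on $x_0$ or $\epsilon$. Next,
\[\int\Xi\theta=-\int\nabla(\chi\psi)\cdot\nabla\Psi\le C\|\bu\|,\]
so Jensen's inequality gives $\int\Xi v(T)\le C\log(2+\|\bu(T)\|)$ for $\epsilon\le1$. Integrating over $[\tau,T]$ and letting $\epsilon\to0$, we find
\[c(T-\tau)\le C_2+C|x_0|+C\log(2+\|\bu(T)\|)+C\int_0^T\!\!\int_\Omega\chi|\bu|^2.\]

{\it Step 3. Averaging in $x_0$.} Put $I(T)=\int_0^T\|\bu\|^2dt$. Integrating over $|x_0|\le c'T$, with $c'$ small, gives for large $T$
\[cT^2\le CT\log(2+\|\bu(T)\|)+CI(T).\]
By Proposition \ref{sign}, $\|\bu(T)\|^2\le e^{2\Lambda}I(T)$ for $T\geq 1$. So either $I(T)\ge T^2$, or the first term on the right is $O(T\log T)$. In both cases $I(T)\ge c_0T^2$ for large $T$.\hfill$\square$

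\section{The nonlinear stability}

Theorem \ref{T3}(i) follows from Proposition \ref{sign} and the smoothing estimate \eqref{smooth}. Theorem \ref{T1}(ii) excludes stability for $\mu<\mu_c$. In the rest of this section $\mu=\mu_c>0$. By \eqref{energy}, the energy $\cE=\|\bu\|^2$ is nonincreasing and $\int_0^\infty\cD\,dt\le\frac12\|\bu_0\|^2$.

\subsection{Reduction to a scalar equation}

Define
\[A=\int_0^1u_1\psi'dy=-\int_0^1\Psi\psi''dy,\qquad B=\int_0^1\Psi\psi\,dy,\qquad\Phi=\Psi-A\psi,\]
\[\bw=\bu-(A\psi',0)=(\Phi_y,u_2),\qquad\beta=\int_0^1w_1(\psi')^2dy=-2\int_0^1\Phi\psi'\psi''dy.\]
Since $\psi$ spans the kernel of $E_0$,
\[\cD=\int_\R E_0(\Phi(x,\cdot))dx+2\mu\|\Psi_{xy}\|^2+\mu\|\Psi_{xx}\|^2.\]
Now $\int_0^1\Phi_y\psi'dy=0$, so \eqref{coer} and Poincar\'e's inequality give
\begin{align}
\|\bw\|_{H^1}^2+\|A_x\|_{H^1}^2+\|B_x\|_{H^1}^2+\|\beta\|_{H^1}^2&\le C\cD,\label{dis}\\
\|\bw\|+\|A\|_{H^1}+\|B\|_{H^1}+\|\beta\|_{H^1}&\le C\|\bu\|.\label{bdd}
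\end{align}
From now on, $C_*$ denotes constants that may also depend on $\bu_0$.

\begin{prop}\label{red}
We can write $A=a+r$, where $a,r$ are bounded and continuous from $[0,\infty)$ to $H^1(\R)$, smooth for $t>0$, and $r(0)=0$, in such a way that
\begin{equation}\label{aeq}
a_t-2\mu a_{xx}+(\gamma a^2+ab)_x=G.
\end{equation}
Here $\sup_t\|b\|_{H^1}\le C_*$. With $\cR=\cD+\|r\|_{H^1}^2$, we have
\begin{equation}\label{err}
\|a_x\|^2+\|b\|_{H^1}^2+\|G\|_{L^1}\le C\cR,\qquad\int_\R G=\int_\Omega u_1u_2\psi'',\qquad\Big|\int_\R G\Big|\le C\cD.
\end{equation}
Moreover, for $\vartheta\in\{0,\frac34\}$ and all $T,t>0$,
\begin{align}
\int_0^T(1+s)^\vartheta\cR\,ds&\le C_*+C_*\int_0^T(1+s)^\vartheta\cD\,ds,\label{wt}\\
\|r(t)\|+\|b(t)\|&\le C_*\Big(\frac1{1+t}+\cD(t)^{1/2}+\int_0^t\frac{\cD(s)^{1/2}}{1+t-s}ds\Big).\label{rpt}
\end{align}
\end{prop}
\begin{proof}
{\it Step 1. The nonlinear terms.} Let $m=A-B_{xx}$. Equation \eqref{proj} with $\varphi=\psi$ reads
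\[m_t-2\mu m_{xx}=\mu B_{xxxx}+N_\psi.\]
We have
\[\int_0^1(u_1^2-u_2^2)\psi'dy=\tfrac43\gamma A^2+2A\beta+\int_0^1(w_1^2-w_2^2)\psi'dy.\]
By incompressibility,
\[\int_0^1u_2\psi'\psi''dy=\tfrac12\partial_x\int_0^1u_1(\psi')^2dy=\tfrac23\gamma A_x+\tfrac12\beta_x,\]
and hence
\begin{equation}\label{reyn}
\int_0^1u_1u_2\psi''dy=\big(\tfrac13\gamma A^2+\tfrac12A\beta\big)_x-\tfrac12A_x\beta+\int_0^1w_1w_2\psi''dy.
\end{equation}
It follows that
\begin{equation}\label{meq}
m_t-2\mu m_{xx}+F_x=f_{xx}+G_0,
\end{equation}
where
\[F=\gamma A^2+\tfrac32A\beta,\qquad f=\mu B_{xx}-\int_0^1u_1u_2\psi\,dy,\]
\[G_0=\int_0^1w_1w_2\psi''dy-\tfrac12A_x\beta-\partial_x\int_0^1(w_1^2-w_2^2)\psi'dy.\]
By \eqref{dis}, \eqref{bdd} and the bound $\sup_x\|u_2(x,\cdot)\|_{L^2(0,1)}\le C\|\bw\|_{H^1}$,
\[\|G_0\|_{L^1}\le C\cD,\qquad\|f\|^2+\|F_x\|^2\le C_*\cD.\]
Also $\int_\R G_0=\int_\Omega u_1u_2\psi''$ by \eqref{reyn}.

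{\it Step 2. Removal of the higher derivatives.} Let $K=(1-\partial_x^2)^{-1}$. This is convolution with $\frac12e^{-|x|}$, and $K=I+\partial_x^2K$. Applying $K$ to \eqref{meq} gives
\[(Km)_t-2\mu(Km)_{xx}+F_x=h_{xx}+KG_0,\qquad h=K(f-F_x),\qquad\|h\|_{H^2}^2\le C_*\cD.\]
We have $Km=A+r_0$, where $r_0=K(A-B)_{xx}$ satisfies
\[\|r_0\|_{H^1}\le\|(A-B)_x\|\le C\min(\|\bu\|,\cD^{1/2}).\]
Let $z$ solve $z_t-2\mu z_{xx}=h_{xx}$ with $z(0)=r_0(0)$. Put $r=z-r_0$ and $a=A-r=Km-z$. Then \eqref{aeq} holds with
\[b=2\gamma r+\tfrac32\beta,\qquad G=KG_0-(\gamma r^2+\tfrac32r\beta)_x,\]
and \eqref{err} follows.

{\it Step 3. Estimates for $z$.} With $\nu=2\mu\xi^2$,
\[\hat z(t)=-\frac{\xi^2e^{-\nu t}}{1+\xi^2}(\hat A-\hat B)(0)-\frac1{2\mu}\int_0^t\nu e^{-\nu(t-s)}\hat h(s)ds.\]
The Cauchy--Schwarz inequality in $s$ shows that $z$ is bounded and continuous in $H^1$. The bound $\xi^2e^{-\nu t}\le C(1+\xi^2)/(1+t)$ gives \eqref{rpt}.

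It remains to prove \eqref{wt}. The initial term contributes a constant, because
\[\frac{\xi^4}{1+\xi^2}\int_0^\infty(1+t)^\vartheta e^{-2\nu t}dt\le C.\]
The integral operator with kernel $\nu e^{-\nu(t-s)}\mathbf 1_{s<t}$ is bounded on $L^2((0,T),(1+t)^\vartheta dt)$, uniformly in $\nu$ and $T$. Indeed, where $1+s\ge(1+t)/2$, the weights at $s$ and $t$ are comparable and Young's convolution inequality applies. Elsewhere the kernel is at most $2/(1+t)$, and Hardy's inequality applies since $\vartheta<1$. Plancherel's theorem now gives \eqref{wt}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}

By \eqref{wt}, $\cR\in L^1(0,\infty)$. For $0<\delta\le1$ let $\eta_\delta(s)=\sqrt{s^2+\delta^2}-\delta$. Then $|\eta_\delta'|\le1$, $\eta_\delta''>0$ and $s^2\eta_\delta''(s)\le\delta$. Multiply \eqref{aeq} by $\eta_\delta'(a)$. The term $\gamma(a^2)_x$ integrates to zero, so
\[\frac d{dt}\int\eta_\delta(a)=\int\eta_\delta''(a)(-2\mu a_x^2+aba_x)+\int\eta_\delta'(a)G\le\frac\delta{8\mu}\|b\|^2+\|G\|_{L^1}.\]
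Therefore
\begin{equation}\label{ent}
\int\eta_\delta(a(t))\le\int\eta_\delta(A(0))+C_*\qquad(t\ge0),
\end{equation}
with $C_*$ independent of $\delta$.

Choose $t_n\to\infty$ with $\cR(t_n)\to0$. Then $\|a(t_n)\|_{L^\infty}^2\le\|a(t_n)\|\,\|a_x(t_n)\|\to0$. Since $s^2\le3\delta\eta_\delta(s)$ for $|s|\le\delta$,
\[\limsup_{n\to\infty}\|a(t_n)\|^2\le3\int\delta\eta_\delta(A(0))+3C_*\delta.\]
As $\delta\eta_\delta(s)\le\min(s^2,\delta|s|)$, the right side tends to zero with $\delta$, by dominated convergence. Now
\begin{equation}\label{usplit}
\|\bu\|\le\|a\|+\|r\|+\|\bw\|\le\|a\|+C\cR^{1/2},
\end{equation}
so $\cE(t_n)\to0$. Since $\cE$ is monotone, $\cE(t)\to0$, and \eqref{smooth} gives convergence in $H^2$.\hfill$\square$

\subsection{Proof of Theorem \ref{T4}}

The assertions on $M$ follow from \eqref{err}. The only localization we use is $A(0)\in L^1(\R)$.

{\it Step 1. Decay of the energy.} Letting $\delta\to0$ in \eqref{ent} gives $\sup_t\|a(t)\|_{L^1}\le C_*$. By Nash's inequality,
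\[\|a\|^6\le C\|a\|_{L^1}^4\|a_x\|^2\le C_*\cR.\]
Since $\|r\|+\|\bw\|$ is bounded, \eqref{usplit} yields $\cE^3\le C_*\cR$. Using \eqref{wt} and $\cE'=-2\cD$, we get
\begin{align*}
\int_0^T(1+t)^{3/4}\cE^3dt&\le C_*+C_*\int_0^T(1+t)^{-1/4}\cE\,dt\\
&\le\frac12\int_0^T(1+t)^{3/4}\cE^3dt+C_*(1+T)^{1/4}.
\end{align*}
By monotonicity, $\cE(T)\le C_*(1+T)^{-1/2}$. Then \eqref{smooth} gives
\begin{equation}\label{H2}
\|\bu(t)\|_{H^2}+\|\bw(t)\|_{H^2}\le C_*t^{-1/4}\qquad(t\ge1).
\end{equation}

{\it Step 2. Decay of the dissipation.} Testing \eqref{NS} with $\bu_t$ gives $\cD'\le\frac12\|\bu\cdot\nabla\bu\|^2$. We write
\[\bu\cdot\nabla\bu=\bu\cdot\nabla\bw+(u_1A_x\psi'+w_2A\psi'',0).\]
By \eqref{dis}, $\cD'\le C\|\bu\|_{L^\infty}^2\cD$. By Agmon's inequality and \eqref{H2},
\[\|\bu\|_{L^\infty}^2\le C\|A\|\,\|A_x\|+C\|\bw\|\,\|\bw\|_{H^2}\le C_*t^{-1/4}\cD^{1/2}.\]
Let $t\ge2$. Since $\int_{t/2}^t\cD\le C_*t^{-1/2}$, the Cauchy--Schwarz inequality gives $\int_{t/2}^t\|\bu\|_{L^\infty}^2\le C_*$. Hence $\cD(t)\le C_*\cD(s)$ for $t/2\le s\le t$. Averaging in $s$, and then using \eqref{rpt}, we obtain
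\begin{equation}\label{Ddec}
\cD(t)\le C_*t^{-3/2},\qquad\|r(t)\|+\|b(t)\|\le C_*t^{-3/4}\log t\qquad(t\ge2).
\end{equation}
In particular, $\|a\|\le C_*(1+t)^{-1/4}$ and $\|b\|\le C_*(1+t)^{-2/3}$ for all $t\geq 0$.

{\it Step 3. The Cole--Hopf transformation.} Duhamel's formula for \eqref{aeq} shows that $a\in C([0,\infty);L^1)$ and that
\[\int_\R a(t)=\int_\R A(0)+\int_0^t\!\!\int_\R G\ \longrightarrow\ M.\]
The primitive $W=\int_{-\infty}^xa$ is uniformly bounded. With $\mathcal G=\int_{-\infty}^xG$, it solves
\[W_t-2\mu W_{xx}+\gamma W_x^2+ab=\mathcal G.\]
Put $q=\partial_x\Theta(W)=\Theta'(W)a$. Since $2\mu\Theta''=-\gamma\Theta'$,
\[q_t-2\mu q_{xx}=\tilde G-(qb)_x,\qquad\tilde G=\Theta'(W)G+\Theta''(W)a\mathcal G.\]
Here $\|\tilde G\|_{L^1}\le C_*\|G\|_{L^1}$, which is integrable in time. In Duhamel's formula for $q$, the contribution of $(qb)_x$ has $L^1$ norm at most
\[C\int_0^t(t-s)^{-1/2}\|q\|\,\|b\|\,ds\le C_*\int_0^t(t-s)^{-1/2}(1+s)^{-11/12}ds\longrightarrow0.\]
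For $\phi\in L^1$ and fixed $s$, we have $\|\Gamma_{t-s}*\phi-(\int\phi)\Gamma_t\|_{L^1}\to0$. By dominated convergence, therefore, $\|q(t)-M'\Gamma_t\|_{L^1}\to0$ for some constant $M'$. Since $\int q=\Theta(\int a)$, we have $M'=\Theta(M)$.

The identity $\Theta'=1-\frac\gamma{2\mu}\Theta$ gives
\[a=\frac q{1-\frac\gamma{2\mu}\int_{-\infty}^xq}.\]
This denominator and the one in \eqref{wave} are bounded below by a positive constant. Hence
\begin{equation}\label{L1}
\|a(t)-\bar A_M(t)\|_{L^1}\to0.
\end{equation}

{\it Step 4. Convergence in $L^p$.} Let $d=A-\bar A_M$. By \eqref{dis}, \eqref{Ddec} and self-similarity, $\|d_x\|\le C_*t^{-3/4}$ for $t\geq2$. Splitting the frequencies at $|\xi|=nt^{-1/2}$ gives
\[\|d\|\le Cn^{1/2}t^{-1/4}\|a-\bar A_M\|_{L^1}+\|r\|+C_*n^{-1}t^{-1/4}.\]
Let $t\to\infty$ and then $n\to\infty$. By \eqref{Ddec} and \eqref{L1}, $\|d\|=o(t^{-1/4})$. Consequently $\|d\|_{L^\infty}^2\le\|d\|\,\|d_x\|=o(t^{-1})$. Finally,
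\[\|\bw\|\le C_*t^{-3/4},\qquad\|\bw\|_{L^\infty}\le C\|\bw\|_{H^1}^{3/4}\|\bw\|_{H^2}^{1/4}\le C_*t^{-5/8}.\]
Since $\bu-(\bar A_M\psi',0)=(d\psi',0)+\bw$, this proves \eqref{profile} for $p=2$ and $p=\infty$. The other exponents follow by interpolation.\hfill$\square$

\section*{Appendix}
\appendix
\section{The regularity estimates}

We record the standard two-dimensional theory in the form used above.

\begin{prop}\label{reg}
For each $\bu_0\in H$, problem \eqref{NS}--\eqref{BC} has a unique solution in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$. It satisfies \eqref{energy}, depends continuously on $\bu_0$, and belongs to $C^\infty((0,\infty);H^k)$ for every $k$. If $\bu_0\in H^3$ satisfies \eqref{BC}, then $\bu\in C([0,\infty);H^3)$. There is a nondecreasing function $C(\cdot)$ such that
\begin{equation}\label{smooth}
\|\bu(t+1)\|_{H^2}\le C(\|\bu(t)\|)\|\bu(t)\|\qquad(t\ge0).
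\end{equation}
\end{prop}
\begin{proof}
For $\bu_0\in V\cap H^2$ satisfying \eqref{BC}, a unique global solution in $L^\infty_{\rm loc}([0,\infty);H^2)$ is constructed in \cite{LD}. By the trace inequality, $Q=\cD+C\|\bu\|^2$ is equivalent to $\|\bu\|_{H^1}^2$ when $C$ is large. By Ladyzhenskaya's inequality, the difference $\mathbf d$ between $\bu$ and another solution satisfies
\begin{equation}\label{uniq}
\frac d{dt}\|\mathbf d\|^2+c\|\mathbf d\|_{H^1}^2\le C(1+Q)\|\mathbf d\|^2.
\end{equation}
Together with \eqref{energy} and density, this gives existence, uniqueness and continuous dependence in $H$.

The Stokes estimate of \cite[Appendix]{DLX}, whose proof applies to all $\mu>0$, states that
\[\|\bu\|_{H^{k+2}}\le C(\|\bu_t+\bu\cdot\nabla\bu\|_{H^k}+\|\bu\|).\]
Since $\|\bu\cdot\nabla\bu\|^2\le C\|\bu\|\,\|\bu\|_{H^2}Q$, it follows that
\begin{equation}\label{stokes}
\|\bu\|_{H^2}\le C(\|\bu_t\|+\|\bu\|+\|\bu\|Q).
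\end{equation}
Testing \eqref{NS} with $\bu_t$ then gives
\[Q'+\|\bu_t\|^2\le C(1+\|\bu\|^2Q)Q,\]
and \eqref{uniq} also holds for $\mathbf d=\bu_t$. By \eqref{energy}, $\int_0^1Q\le C\|\bu_0\|^2$. Multiply these two differential inequalities by $t$ and $t^2$ respectively. Gronwall's lemma yields
\[Q(1)+\|\bu_t(1)\|^2\le C(\|\bu_0\|)\|\bu_0\|^2,\]
and \eqref{stokes} gives \eqref{smooth}.

Smoothness for $t>0$ follows by differentiating further in $t$ and applying the Stokes estimate. If $\bu_0\in H^3$ satisfies \eqref{BC}, then $\bu_t(0)\in V$. The linear equation for $\bu_t$ then gives $\bu_t\in C([0,\infty);V)$, and the Stokes estimate gives $\bu\in C([0,\infty);H^3)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} C. J. Amick, J. L. Bona, M. E. Schonbek, Decay of solutions of some nonlinear wave equations, {\it J. Differential Equations} {\bf 81} (1989), 1--49.
\bibitem{DLX} S. Ding, Q. Li, Z. Xin, Stability analysis for the incompressible Navier--Stokes equations with Navier boundary conditions, {\it J. Math. Fluid Mech.} {\bf 20} (2018), 603--629; corrected version, arXiv:1608.03019.
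\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 72} (1975), 780--783.
\bibitem{EZ} M. Escobedo, E. Zuazua, Large time behavior for convection-diffusion equations in $\R^N$, {\it J. Funct. Anal.} {\bf 100} (1991), 119--161.
\bibitem{HLW} Z. Hou, L. Li, Q. Wang, Stability and bifurcation of Navier--Stokes equations in an annular domain with mixed boundary conditions, arXiv:2508.07694.
\bibitem{HSY} B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 217--238.
\bibitem{LPZ} F. Li, R. Pan, Z. Zhang, Stability and instability of the 3D incompressible viscous flow in a bounded domain, {\it Calc. Var. Partial Differential Equations} {\bf 61} (2022).
\bibitem{LD} Q. Li, S. Ding, Global well-posedness of the Navier--Stokes equations with Navier-slip boundary conditions in a strip domain, arXiv:1909.00630.
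\bibitem{M} J. Moser, A Harnack inequality for parabolic differential equations, {\it Comm. Pure Appl. Math.} {\bf 17} (1964), 101--134.
\bibitem{N1} T.-T. Nguyen, Linear and nonlinear analysis of the Rayleigh--Taylor system with Navier-slip boundary conditions, arXiv:2204.09857.
\bibitem{N2} T.-T. Nguyen, A nonlinear instability result to the Navier--Stokes equations with Navier slip boundary conditions, arXiv:2512.23946.
\bibitem{S} M. E. Schonbek, Large time behaviour of solutions to the Navier--Stokes equations, {\it Comm. Partial Differential Equations} {\bf 11} (1986), 733--763.
\end{thebibliography}
\end{document}
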